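\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\P{\mathcal P}
\def\E{\mathcal E}
\def\db{\overline\partial}
\def\eps{\varepsilon}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\osc{\operatorname{osc}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\title{Sets of zero analytic capacity are removable for quasilinear Beltrami equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Painlev\'e problem for the equation $\db f=\mu(f)\,\partial f+\nu(f)\,\overline{\partial f}$ with smooth coefficients. We prove that every compact set of zero analytic capacity is removable for its bounded solutions. Nothing is assumed about the length of the set, and the solution need be neither small nor continuous across it. In particular, such sets are removable for minimal graphs with bounded gradient. Among sets of $\sigma$-finite length, no other set is removable.
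\end{abstract}

\section{Introduction}

Let $\mu,\nu\in C^\infty(\C)$ satisfy $|\mu|+|\nu|<1$. A solution of the quasilinear Beltrami equation
\begin{equation}\label{QB}
\db f=\mu(f)\,\partial f+\nu(f)\,\overline{\partial f}
\end{equation}
in an open set $\Omega$ is a function $f\in W^{1,2}_{loc}(\Omega)$ satisfying (\ref{QB}) almost everywhere. For $\mu=\nu=0$ these are the analytic functions. Other examples come from smooth elliptic equations
\begin{equation}\label{second}
a_{11}(\nabla u)\,u_{xx}+2a_{12}(\nabla u)\,u_{xy}+a_{22}(\nabla u)\,u_{yy}=0,
\end{equation}
such as the minimal surface equation. A real function $u$ solves (\ref{second}) exactly when $f=\partial u$ solves (\ref{QB}) with $\overline\nu=\mu=-\frac{a_{11}-a_{22}+2ia_{12}}{2(a_{11}+a_{22})}$.

A compact set $E$ is \emph{removable} for (\ref{QB}) if, for every open $\Omega$, each bounded solution in $\Omega\setminus E$ extends to a solution in $\Omega$. For analytic functions this means that the analytic capacity $\gamma(E)$ vanishes. These sets were described geometrically by David \cite{D} when they have finite length, and by Tolsa \cite{T1} in general.

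Bounded solutions of (\ref{QB}) are $K$-quasiregular. This says little about removability, because for $K$-quasiregular mappings the critical dimension drops from $1$ to $\frac{2}{K+1}$ \cite{A,ACMOU}. Clop, Faraco, Mateu, Orobitg and Zhong \cite{CFMOZ} found that regularity of the coefficient can restore the classical picture. For $\db f=\mu(z)\,\partial f$ with compactly supported $\mu\in W^{1,2}$, a set of $\sigma$-finite length is removable if and only if $\gamma(E)=0$. Clop and Tolsa \cite{CT} removed the restriction on the length. In (\ref{QB}) the coefficients $\mu\circ f$ and $\nu\circ f$ are in $W^{1,2}_{loc}$ only away from $E$, and across $E$ they are as rough as the unknown function. Published removability theorems for nonlinear equations are typically stated in terms of Hausdorff measures; see \cite{N} for minimal graphs and \cite{KZ} for H\"older continuous $p$-harmonic functions. We show that analytic capacity governs (\ref{QB}) as well.

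\begin{theo}\label{main}
Every compact set $E$ with $\gamma(E)=0$ is removable for (\ref{QB}).
\end{theo}

\begin{coro}\label{minimal}
Let $E$ be compact with $\gamma(E)=0$. Every solution of (\ref{second}) in $\Omega\setminus E$ with bounded gradient extends to a solution in $\Omega$. In particular this holds for minimal graphs.
\end{coro}

The sets in Theorem \ref{main} may have non-$\sigma$-finite length, so the distributions that $f$ produces on $E$ are not known beforehand to be measures. We obtain the theorem from an estimate of these distributions by analytic capacity (Theorem \ref{flux}). In the opposite direction we prove the following statement, which for analytic functions is the Denjoy conjecture \cite{Ca}.

\begin{theo}\label{denjoy}
If a compact set $E$ meets a rectifiable curve in positive length, then (\ref{QB}) has a nonconstant bounded solution $f$ in $\C\setminus E$. If $\nu=\overline\mu$, one can take $f=\partial u$ with $u$ real and Lipschitz on $\C$.
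\end{theo}

By \cite{D,T1} and Liouville's theorem for quasiregular mappings, it follows that a compact set of $\sigma$-finite length is removable for (\ref{QB}) if and only if $\gamma(E)=0$. We do not prove the converse of Theorem \ref{main} for arbitrary compact sets. Nor do we treat singular coefficients, such as those of the $p$-Laplacian at $\nabla u=0$.

The starting point of the proof is simple. Suppose that $g$ is bounded, $\db g=\sigma\geq0$ and $\db (g^2)=c\,\sigma$. Then $g^2-cg$ is constant, so $g$ takes at most two values and $\sigma$ is a multiple of length on a line. The square of a Cauchy transform is used in a similar way for reflectionless measures in \cite{MPV,JN}. For (\ref{QB}) we replace powers by entropies, and blow them up as De Lellis and Otto \cite{DO} do for the eikonal equation. The main work is to make this rigidity stable with a linear rate. The errors can then be summed over all scales, and they control the curvature of $\sigma$ through a theorem of Azzam and Tolsa \cite{AT}. The measure $\sigma$ comes from a version of Tolsa's induction on scales \cite{T1}.

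Section 2 introduces the entropies. Section 3 proves the rigidity theorem, and Section 4 its stability. Theorem \ref{main} and Corollary \ref{minimal} are proved in Section 5, and Theorem \ref{denjoy} in Section 6. Standard facts on Beltrami equations are taken from \cite{AIM}.

\section{Entropies of the Beltrami equation}

After multiplying the solution by a constant and cutting off the coefficients, we may assume that $|f|\leq1$ and that $\mu,\nu$ have compact support. In Sections 2--4, $f$ is any measurable function with $|f|\leq 1$. All constants may depend on $\mu$ and $\nu$. We write $a\wedge b=\Im(\overline ab)$, and $\mathcal C$, $\mathcal S$ for the Cauchy and Beurling transforms.

An \emph{entropy} is a solution on $\C$ of the linear equation
\begin{equation}\label{adjoint}
\db\eta=-\nu\,\partial\eta+\overline\mu\,\overline{\partial\eta}.
\end{equation}
Entropies are smooth. Wherever $f$ solves (\ref{QB}), the chain rule gives $\db(\eta\circ f)=2\Re\big(\mu(f)\,\partial\eta(f)\,\partial f\big)$. Hence the distribution
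$$T_\eta(f)=2\Im\db(\eta\circ f)$$
vanishes there. Let $\P_n$ be the real vector space of entropies that are $O(|w|^n)$ at infinity. The next lemma is a version of the theory of formal powers of Bers \cite{B}.

\begin{lem}\label{poly}
\begin{enumerate}
\item[(a)] Evaluation at $n+1$ distinct points is an isomorphism from $\P_n$ onto $\C^{n+1}$.
\item[(b)] For each $\eta\in\P_n$ there is $\eta^*\in\P_n$ such that, with $C$ independent of $n$,
\begin{equation}\label{pair}
|\eta|^2+|\eta^*|^2\leq C\,\eta\wedge\eta^*.
\end{equation}
\item[(c)] For $n\in\{1,2\}$ and $w_1,\dots,w_n\in\C$, there is a pair satisfying (\ref{pair}) with $|\eta(w)|\simeq\prod|w-w_j|$, and with $\eta\sim w^n$, $\eta^*\sim iw^n$ at infinity.
\end{enumerate}
\end{lem}
\begin{proof}
With $w=s+it$, equation (\ref{adjoint}) reads $\eta_t=M(w)\eta_s$, where $M$ is real linear and has no real eigenvalue. There are a smooth function $\lambda$ with $\Im\lambda>0$, and real linear isomorphisms $l(w)$ of $\C$ depending smoothly on $w$, such that $lM=\lambda l$ and $l(1)=1$. For large $w$ we have $\lambda=i$ and $l=\mathrm{id}$. The principal solution $\zeta$ of $\zeta_t=\lambda\zeta_s$ is bilipschitz. As a function of $\zeta$, $W=l\eta$ satisfies $|\db W|\leq C|W|$ and is analytic outside a fixed disc. Thus $We^{-\mathcal C(\db W/W)}$ is entire. For $0\ne\eta\in\P_n$ this gives
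\begin{equation}\label{similar}
|\eta(w)|\simeq|c|\prod_{j=1}^{n'}|\zeta(w)-\zeta(w_j)|,\qquad \eta\sim c\,w^{n'}\text{ at infinity},
\end{equation}
for some $n'\leq n$, with constants independent of $\eta$ and $n$. So the evaluation map in (a) is injective. For each complex polynomial $P$, the $L^2$ theory of (\ref{adjoint}) provides an entropy $P+O(1/w)$. Hence $\dim\P_n\geq2n+2$, and (a) follows.

Given distinct $w_1,\dots,w_n$, part (a) provides $\eta\sim w^n$ and $\eta^*\sim iw^n$ vanishing at these points. By (\ref{similar}), $|a\eta+b\eta^*|\simeq|a+ib|\prod|\zeta-\zeta(w_j)|$ for all real $a,b$. This implies (\ref{pair}), the sign being determined at infinity. For repeated points, take limits in $\P_n$. This proves (c). Finally, an entropy as in (\ref{similar}) with $c=a+ib$ equals $a\eta+b\eta^*$ for the corresponding pair, because the difference has too many zeros for its degree. Then $a\eta^*-b\eta$ is the partner required in (b).
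\end{proof}

To a pair satisfying (\ref{pair}) we attach $F=\eta-i\eta^*$ and $H=\overline{\eta+i\eta^*}$. Then, for a fixed $k<1$,
\begin{equation}\label{FH}
|H|\leq k|F|,\qquad \db\big(F(f)\big)-\partial\big(H(f)\big)=iT_\eta(f)+T_{\eta^*}(f).
\end{equation}
We write $F_\alpha,H_\alpha$ and $F_{\alpha\beta},H_{\alpha\beta}$ for the functions given by (c) with zeros $\alpha$ and $\alpha,\beta$. For $|\alpha|,|\beta|\leq2$ the underlying entropies stay bounded in $\P_2$. Since $F_\alpha=F_0-F_0(\alpha)$ and $H_\alpha=H_0-H_0(\alpha)$, the map $F_0$ is bilipschitz and $H_0\circ F_0^{-1}$ is $k$-Lipschitz.

Fix $1<q_1<q<2$ with $k\|\mathcal S\|_{L^t}<1$ for $q_1\leq t\leq2$. Then $W^{1,q}$ solutions of $|\db v|\leq k|\partial v|$ are quasiregular, hence H\"older continuous with exponent $\delta_0=\frac{1-k}{1+k}$. Put
$$p=\tfrac{q}{q-1},\qquad \tau=1-\tfrac2p,\qquad \delta=\tfrac14\min(\delta_0,\tau).$$
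For a disc $B$ let $\|g\|_{t,B}=(|B|^{-1}\int_B|g|^t)^{1/t}$ and $\osc(g,B)=\inf_c\|g-c\|_{1,B}$. For a distribution $T$ on a bounded convex open set $U$, let
$$\|T\|_U=\sup\big\{|\langle T,\varphi\rangle|:\ \varphi\in W^{1,p}_0(U),\ (\diam U)^\tau\|\nabla\varphi\|_p\leq1\big\}.$$
We call these $\varphi$ \emph{normalized}. They are bounded and $\tau$-H\"older at the scale of $U$. In particular, bounded families of measures are precompact for $\|\cdot\|_U$. From now on $\sigma$ denotes a positive Radon measure, and $r$ the radius of $B$.

\begin{lem}\label{RH}
\begin{enumerate}
\item[(a)] Let $F,H\in L^\infty(2B)$ satisfy $|H|\leq k|F|$ and $\db F-\partial H=c\,\sigma+T'$, with $c\in\C$. Then
$$\|F\|_{q,B}+|c|\,\frac{\sigma(B)}{r}\leq C\,\|F\|_{1/2,2B}+\frac Cr\,\|T'\|_{2B}.$$
\item[(b)] Let $F_n,H_n$ be bounded in $L^q(B)$, with $\db F_n-\partial H_n$ precompact for $\|\cdot\|_B$. Assume that $H_n-\mathcal K(z,F_n)\to0$ in measure, where $\mathcal K(z,\cdot)$ is $k$-Lipschitz and vanishes at $0$. Then a subsequence of $F_n$ converges in $L^1_{loc}(B)$.
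\end{enumerate}
\end{lem}
\begin{proof}
Let $r=1$. For a cutoff function $\chi$,
\begin{equation}\label{local}
\chi F=\mathcal S(\chi H)+\mathcal C\big(\chi(\db F-\partial H)+F\,\db\chi-H\,\partial\chi\big).
\end{equation}
Let $1\leq t<t'\leq2$. Since $\sigma\geq0$, testing the equation with a cutoff bounds $|c|\sigma(\frac{t+t'}2B)$ by $C(t'-t)^{-1}(\|F\|_{1,t'B}+\|T'\|_{2B})$. Then (\ref{local}) gives
$$\|F\|_{q,tB}\leq C(t'-t)^{-C}\big(\|F\|_{1,t'B}+\|T'\|_{2B}\big).$$
Interpolating $L^1$ between $L^{1/2}$ and $L^q$, we bound this by $\frac12\|F\|_{q,t'B}+C(t'-t)^{-C}(\|F\|_{1/2,2B}+\|T'\|_{2B})$. The usual iteration in $t$ proves (a). For (b), apply (\ref{local}) in $L^{q_1}$ to $F_n-F_m$, and use the compactness of $\mathcal C$ on $L^q(B)$.
\end{proof}

\begin{lem}\label{weyl}
Let $T^0=\db(F_0(f))-\partial(H_0(f))$.
\begin{enumerate}
\item[(a)] If $T^0=0$ in $\Omega$, then $f\in W^{1,2}_{loc}(\Omega)$.
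\item[(b)] If $B'$ has center in $\frac14B$ and radius $\lambda r\leq r/100$, then, with $C_0$ independent of $\lambda$,
$$\osc(f,B')\leq C_0\lambda^{\delta_0}\osc(f,B)+C_\lambda\|T^0\|_B/r.$$
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $F\in L^q$ solves $\db F=\partial(\mathcal K(F))$, with $\mathcal K$ $k$-Lipschitz. Locally $F=\partial u$ with $\db u=\mathcal K(\partial u)$. The difference quotients of $u$ are quasiregular and bounded in $L^q$. Hence $F$ satisfies interior $W^{1,2}$ and $C^{\delta_0}$ estimates. This proves (a).

If (b) failed, then after rescaling there would be $f_n$ with $o_n=\osc(f_n,B)=\|f_n-w_n\|_{1,B}>0$ and $\|T^0_n\|_B/o_n\to0$. By Lemma \ref{RH}, a subsequence of $F_{w_n}(f_n)/o_n$ converges in $L^1_{loc}(\frac12B)$ to a function $F$ as above, with $\|F\|_{q,B/2}\leq C$. Here $\mathcal K$ is a locally uniform limit of rescalings of $H_0\circ F_0^{-1}$. For large $C_0$, the H\"older estimate gives a contradiction.
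\end{proof}

\section{A Liouville theorem}

A \emph{shock} is a function equal to two different constants $\alpha,\beta$ on the two sides of a line $L$. The dimension count in the next proof is modelled on \cite{CM}.

\begin{prop}\label{liouville}
There is an integer $d\geq2$ with the following property. Let $g\in L^\infty(\C)$ be nonconstant, and assume that $T_\eta(g)=\ell(\eta)\,\sigma$ for all $\eta\in\P_d$, where $\ell\in\P_d^*$. Then $g$ is a shock, and $\sigma=\vartheta\,\H^1|_L$ for some $\vartheta>0$.
\end{prop}
\begin{proof}
Let $d=n^2$, with $n$ to be chosen. We first show that $g$ has at most $d$ essential values. Suppose not, and put $S_R=[-R,R]^2$. By Lemma \ref{poly}(a), the quadratic form $\mathcal Q_R(\eta)=\int_{S_R}|\eta(g)|^2$ is positive definite on $\P_d$ for large $R$. Fix a subspace $V\subset\ker\ell$ of dimension $2d$, and a cutoff $\chi$ between $S_R$ and $S_{2R}$.

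For $\eta\in V$ there is a real Lipschitz function $u$ with $2\partial u=\eta(g)$. We choose it linearly in $\eta$ so that $\int\chi u\,d\sigma=0$. Then $\langle T_{\eta^*}(g),\chi u\rangle=0$, that is, $\int\partial(\chi u)\wedge\eta^*(g)=0$. By (\ref{pair}),
$$\mathcal Q_R(\eta)\leq\frac CR\,\|u\|_{L^2(S_{2R})}\,\mathcal Q_{2R}(\eta)^{1/2}.$$
Divide $S_{2R}$ into $d$ equal squares. If $u$ has mean zero on each of them, Poincar\'e's inequality gives $\mathcal Q_R(\eta)\leq\frac{C_1}n\mathcal Q_{2R}(\eta)$. This holds on a subspace of $V$ of dimension at least $d$, and $\mathcal Q_R\leq\mathcal Q_{2R}$ on all of $V$. Hence, on $V$,
$$\det\mathcal Q_{2R}\geq(n/C_1)^d\det\mathcal Q_R.$$
But $\det\mathcal Q_R=O(R^{4d})$, which is a contradiction if $n>16\,C_1$.

Now let $\alpha$ be a value of $g$, and $A=\{g=\alpha\}$. By Lemma \ref{poly}(a), both $1_A$ and $i1_A$ have the form $\eta(g)$. Thus $\nabla1_A=v\,\sigma$ for a constant vector $v\neq0$. So $A$ is a half-plane and $\sigma$ is a multiple of length on $\partial A$. This holds for every value of $g$, and the result follows.
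\end{proof}

We fix this $d$ and a Euclidean norm on $\P_d$, and regard $T=(T_\eta(f))_{\eta\in\P_d}$ as a distribution with values in $\P_d^*$. Let $\theta=\theta(B)=\sigma(B)/r>0$. Given $\ell\in\P_d^*$ and $A'\geq1$, we call $B$ \emph{$\eps$-flat} if there are a shock $f_0$, whose line $L$ meets $B$, and a number $\vartheta$ such that
$$\theta/2\leq\vartheta\leq A'\theta,\qquad \theta/A'\leq|\alpha-\beta|\leq A'\theta,\qquad\theta\leq A',$$
$$\|f-f_0\|_{2,100B}\leq\eps\theta,\qquad\big\|\sigma-\vartheta\H^1|_L\big\|_{100B}\leq\eps\theta r,\qquad\|T-\ell\sigma\|_{100B}\leq\eps\theta^2r.$$

\begin{lem}\label{blowup}
For every $A\ge1$ there is $A'$, and then for every $\eps>0$ there is $R\geq100$, such that the following conditions imply that $B$ is $\eps$-flat:
\begin{equation}\label{regular}
\begin{gathered}
\theta(tB)+\osc(f,tB)\leq A\,t^\delta\,\theta\quad\text{for }1\leq t\leq R,\\
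\inf_c\|f-c\|_{q,50B}\geq\theta/A,\qquad|\ell|\leq A,
\end{gathered}
\end{equation}
and $\|T-\ell\sigma\|_{RB}\leq\theta^2r/R$.
\end{lem}
\begin{proof}
Let $B$ be the unit disc, and take $f_n,\sigma_n,\ell_n$ satisfying the hypotheses with $R_n\to\infty$. Then $\theta_n\leq A$, and $\|T_n-\ell_n\sigma_n\|_{tB}=o(\theta_n^2)$ for each $t$. Choose $|w_n|\leq1$ so that $g_n=(f_n-w_n)/\theta_n$ satisfies $\|g_n\|_{1,tB}\leq Ct^\delta$ for $1\le t\leq R_n$. Along a subsequence, $\theta_n$, $w_n$, $\ell_n$ converge and $\sigma_n/\theta_n\rightharpoonup\sigma$, with $\sigma(\overline B)\geq1$.

By Lemma \ref{RH} applied to $F_{w_n}(f_n)/\theta_n$, we may assume that $g_n\to g$ almost everywhere. Next apply Lemma \ref{RH}(a) to $F_{w_nw_n}(f_n)/\theta_n^2$, whose modulus is comparable to $|g_n|^2$. It shows that $g_n$ is bounded in $L^{2q}_{loc}$, and that the right side of (\ref{FH}) for this function is $c_n\sigma_n/\theta_n+o(1)$ with $c_n$ bounded. Thus $g_n\to g$ in $L^2_{loc}$, and $g$ is not constant by (\ref{regular}).

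If $\lim\theta_n>0$, Proposition \ref{liouville} shows that $g$ is a shock and that $\sigma$ is a multiple of length on its line. If $\theta_n\to0$, the two pairs just used converge, after rescaling, to the linear and quadratic entropies of the equation frozen at $\lim w_n$. Real linear changes of both variables turn that equation into the Cauchy--Riemann equation, and these entropies into the complex multiples of $w$ and $w^2$. In the new variables,
$$\db g=c'\sigma,\qquad\db(g^2)=c''\sigma.$$
Here $c'\neq0$, because $g$ is nonconstant and grows sublinearly in mean. The entire function $h=c'g^2-c''g$ satisfies $\|h\|_{1/2,tB}=O(t^{2\delta})$, so it is constant. Hence $g$ takes two values, and $\db g=c'\sigma$ leads to the same conclusion as before.

In both cases (\ref{regular}) and $\sigma(\overline B)\geq1$ give the required bounds on the jump and the density, in terms of $A$ only.
\end{proof}

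\section{Estimates on flat discs}

Fix $0<\lambda\leq1/100$. In this section $B$ is $\eps$-flat, with $\eps$ small in terms of $A'$ and $\lambda$. Constants may depend on $A'$ and $\lambda$ but not on $\eps$, and $o(1)$ refers to $\eps\to0$. Put
$$\E(B)=\min_{\alpha,\beta\in\C}\|(f-\alpha)(f-\beta)\|_{1,100B},\qquad\Delta(B)=\frac{\|T-\ell\sigma\|_{100B}}r,\qquad s=s(B)=\frac{\E(B)}\theta+\Delta(B).$$
Then $\E\leq C\eps\theta^2$ and $s=o(\theta)$. The minimizing pair is within $o(\theta)$ of the two values of the shock, and from now on $\alpha,\beta$ denote this pair. Let $j=|\alpha-\beta|\simeq\theta$ and $\mathcal A=\{|f-\alpha|\leq|f-\beta|\}$. We have
\begin{equation}\label{two}
\big\|f-\alpha1_{\mathcal A}-\beta1_{\mathcal A^c}\big\|_{1,100B}\leq2\E/j\leq Cs.
\end{equation}

\begin{lem}\label{excess}
If $B'$ has center in $B$ and radius $\lambda r$, then
$$\E(B')\leq C_0\lambda^{\delta_0}\,\E(B)+C\,\Delta(B),$$
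where $C_0$ depends neither on $\lambda$ nor on $A'$.
\end{lem}
\begin{proof}
Let $B$ be the unit disc. Since $\E(B')\leq\lambda^{-2}\E(B)$, a failure of the lemma gives a sequence of counterexamples with $\eps\to0$ and $\Delta/\E\to0$. We omit its index, and assume that $L$ and $B'$ converge. Set $F=F_{\alpha\beta}(f)/\E$ and $H=H_{\alpha\beta}(f)/\E$. By Lemma \ref{RH}(a) and flatness, $F$ is bounded in $L^q(50B)$ independently of $\lambda$ and $A'$, and along a subsequence $\db F-\partial H\to c\,\H^1|_L$ in $\|\cdot\|_{50B}$.

Near $\alpha$ we have
$$F_{\alpha\beta}(w)=jM_+(w-\alpha)+O(|w-\alpha|^2),\qquad H_{\alpha\beta}(w)=\mathcal K_+F_{\alpha\beta}(w)+O(|w-\alpha|^2),$$
where $M_+,\mathcal K_+$ are real linear, $\|M_+^{\pm1}\|\leq C$ and $\|\mathcal K_+\|\leq k$. The same holds near $\beta$ with $M_-,\mathcal K_-$. We may assume that these maps converge. Let $\mathcal K=\mathcal K_\pm$ on the two sides of $L$. On the side of $\alpha$ we have $(f-\alpha)/j\to0$ in measure, and similarly on the other side. So $H-\mathcal KF\to0$ in measure. By Lemma \ref{RH}(b), $F$ converges in $L^1_{loc}$ to a solution of
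$$\db F_\infty-\partial(\mathcal KF_\infty)=c\,\H^1|_L.$$

Subtracting from $F_\infty$ a constant on one side of $L$ removes the right side. What remains is $\partial u$, with $u\in W^{1,q}$ and $\db u=\mathcal K\partial u$. The difference quotients of $u$ along $L$ are quasiregular, so the derivative of $u$ along $L$ is $C^{\delta_0}$. On each side of $L$ this derivative determines $\partial u$. Hence there are bounded constants $F^\pm$ with $|F_\infty-F^\pm|\leq C\lambda^{\delta_0}$ on the two sides of $L$ in $100B'$, where $C$ is independent of $\lambda$ and $A'$.

Put $\alpha'=\alpha+\E M_+^{-1}F^+/j$ and $\beta'=\beta+\E M_-^{-1}F^-/j$. The functions $|f-\alpha'||f-\beta'|/\E$ are at most $C(1+|F|)$, and they converge in measure to $|M_\pm^{-1}(F_\infty-F^\pm)|$. Thus $\limsup\E(B')/\E\leq C\lambda^{\delta_0}$, a contradiction for large $C_0$.
\end{proof}

Next we estimate the mass that lies away from $L$. For $1\leq t\leq2$ let
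$$U_t=\Big\{z\in20tB:\ \dist(z,L)>\frac{\lambda r}{20t}\Big\},\qquad N=N(B)=\int\Big(\frac{\dist(z,U_1^c)}r\Big)^5d\sigma(z).$$
Then $N=o(\sigma(B))$, and $\sigma\{z\in10B:\dist(z,L)\geq\lambda r/10\}\leq CN$.

\begin{lem}\label{stray}
There is a normalized $\varphi\in W^{1,p}_0(20B)$, with values in $\P_d$, such that
$$\int|\varphi|\,d\sigma\leq CN,\qquad\theta N\leq C\,r\,s^2+C\,\langle T-\ell\sigma,\varphi\rangle.$$
\end{lem}
\begin{proof}
Let $r=1$. The two sides of $L$ are treated alike, so consider the part $U_t^+$ of $U_t$ on the side of $\alpha$. Let $a(t)=|U_t^+\setminus\mathcal A|$; note that $a(2)=o(1)$. Apply Lemma \ref{RH}(a) to $F_\alpha(f)$ on small discs, and use (\ref{two}). For $t<t'$ we get
$$a(t)^{1/q}\leq C(t'-t)^{-C}\big(a(t')+s/\theta\big).$$
Let $t_n=1+2^{-n}$. If $a(t_n)\geq s/\theta$ for all $n$, then $a(t_{n+1})\leq C^{n+1}a(t_n)^q$, which forces $a(t_n)\to0$. So in every case $a(1)\leq s/\theta$, and
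\begin{equation}\label{oneside}
\int_{U_1^+}|f-\alpha|\leq Cs.
\end{equation}

Write the right side of (\ref{FH}) for $F_{\alpha\alpha}$ as $c\,\sigma+T'$, where $T'$ is the corresponding component of $T-\ell\sigma$. The function $F_{\alpha\alpha}(f)$ is within $o(\theta^2)$ in $L^1(100B)$ of a function that jumps across $L$ by $F_{\alpha\alpha}(\beta)$, and similarly for $H_{\alpha\alpha}(f)$. Since $|F_{\alpha\alpha}(\beta)|\simeq\theta^2$ and $|H_{\alpha\alpha}|\leq k|F_{\alpha\alpha}|$, testing with a bump function on $5B$ gives $|c|\gtrsim\theta$.

Cover $U_1^+$ by Whitney discs $B_i$ of radius $r_i\simeq\dist(2B_i,U_1^c)$, such that the $2B_i$ have bounded overlap. By Lemma \ref{RH}(a) and (\ref{oneside}),
$$\theta\,\sigma(B_i)\leq Cr_i\|f-\alpha\|_{1,2B_i}^2+C\|T'\|_{2B_i}\leq Cr_i^{-3}s^2+C\langle T-\ell\sigma,\varphi_i\rangle,$$
with $\varphi_i$ normalized in $2B_i$. Multiply by $r_i^5$, sum over both sides of $L$, and let $\varphi$ be a small multiple of $\sum r_i^5\varphi_i$.
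\end{proof}

Finally we compare the lines at consecutive scales. Let $\omega(B)=s/\theta+N/\sigma(B)$.

\begin{lem}\label{lines}
To each $\eps$-flat disc $B$ one can attach a line, with signed distance function $y_B$, so that $|y_B|\leq3r$ on $B$ and the following holds. If $B'$ is $\eps$-flat, has center in $B$ and radius $\lambda r$, and $\theta(B')\geq\lambda^\delta\theta(B)$, then
$$|y_B|\leq|y_{B'}|+Cr\big(\omega(B)+\omega(B')\big)\qquad\text{on }B'.$$
\end{lem}
\begin{proof}
Let $B$ be the unit disc. Insert (\ref{two}) in (\ref{FH}) for $F_\beta$, and solve for $\nabla1_{\mathcal A}$ using $|H_\beta(\alpha)|\leq k|F_\beta(\alpha)|$. We obtain a constant vector $v$ such that
$$|\langle j\nabla1_{\mathcal A}-v\sigma,\varphi\rangle|\leq Cs\|\nabla\varphi\|_\infty,\qquad\varphi\in C^1_c(20B).$$
By flatness $|v|\simeq1$, and $v$ is normal to $L$ up to an angle $o(1)$. Rotate so that $v$ points along the $y$ axis. Taking the curl,
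\begin{equation}\label{tangential}
\Big|\int\partial_x\varphi\,d\sigma\Big|\leq Cs\|\nabla^2\varphi\|_\infty,\qquad\varphi\in C^2_c(20B).
\end{equation}
Let $\chi$ be a smooth cutoff between $[-3,3]$ and $(-4,4)$. Define $y_B=y-y_0$ by the condition $\int\chi(x)\chi(y)\,y_B\,d\sigma=0$. In $20B$, the line $y_B=0$ is within $o(1)$ of $L$. Any $h\in C^1_c(-4,4)$ is a multiple of $\chi$ plus the derivative of a function in $C^2_c(-4,4)$. So (\ref{tangential}) bounds $\int h(x)\chi(y)y_B\,d\sigma$. Replacing $\chi(y)$ by $1_{10B}$ costs at most $CN\|h\|_\infty$. Therefore
\begin{equation}\label{moment}
\Big|\int_{10B}h(x)\,y_B\,d\sigma\Big|\leq C\,\theta\,\omega(B)\,\|h\|_{C^1}.
\end{equation}

Let $B'$ be as in the statement, and let $x'$ be its coordinate along its own line, measured from its center. Flatness of both discs shows that $\theta(B')\simeq\theta$ and that
$$y_B=a\,y_{B'}+bx'+c,\qquad|a|\leq1,\qquad b,c=o(1).$$
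Let $h(x')=\chi(x'/\lambda)(bx'+c)$ and $e=|b|+|c|$. On $10B'$, $h(x')$ differs by $O(e^2|y_B|)$ from a function of $x$, namely its restriction to the line $y_B=0$. Apply (\ref{moment}) to that function; changing the domain from $10B$ to $10B'$ costs $CeN$. Apply also (\ref{moment}) for $B'$ to $h$. Together they give
$$\theta e^2\lesssim\int_{10B'}h(x')\,(y_B-a\,y_{B'})\,d\sigma\lesssim\theta e\big(\omega(B)+\omega(B')\big)+e^2\int_{10B'}y_B^2\,d\sigma.$$
The last integral is $o(\theta)$. Hence $e\leq C(\omega(B)+\omega(B'))$.
\end{proof}

\section{Removability and analytic capacity}

We need two results on analytic capacity. The first is Tolsa's First Main Lemma, combined with his theorem $\gamma\simeq\gamma_+$; see \cite[Lemma 5.1]{T1} and \cite[Chapter 6]{T2}. It is trivial when $\gamma(K)\simeq\diam K$.

\begin{enumerate}
\item[(I)] Let $K$ be compact, of finite length, with $\gamma(K)>0$. There is an open set $O\supset K$ with a Whitney decomposition ($20Q\subset O$ and $CQ\not\subset O$) such that the squares $Q_i$ meeting $K$ satisfy
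$$\gamma\Big(\bigcup Q_i\Big)\leq C\gamma(K),\qquad\sum\gamma(K\cap2Q_i)\leq C\gamma(K).$$
\end{enumerate}
The second combines the curvature estimate of Azzam and Tolsa \cite{AT} with Melnikov's lower bound for analytic capacity \cite{M}. Let $\beta_\sigma(z,t)^2=\inf_L t^{-3}\int_{D(z,t)}\dist(\cdot,L)^2d\sigma$, where $L$ ranges over all lines.
\begin{enumerate}
\item[(II)] If $\sigma$ is supported on a compact set $G$, $\sigma(D(z,t))\leq Mt$ for all $z$ and $t$, and
$$\int\!\!\int_0^\infty\beta_\sigma(z,t)^2\,\frac{\sigma(D(z,t))}t\,\frac{dt}t\,d\sigma(z)\leq M\sigma(G),$$
then $\gamma(G)\geq c(M)\,\sigma(G)$.
\end{enumerate}

\begin{theo}\label{flux}
Let $K$ be a finite union of segments. Let $|f|\leq1$ in $\Omega$, and assume that $T$ is a measure with bounded density with respect to $\H^1|_K$. Then
$$\|T\|_U\leq C\,\gamma(K\cap\overline U)$$
for every bounded convex open set $U\subset\Omega$, where $C$ depends only on $\mu$ and $\nu$.
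\end{theo}

\begin{proof}
\emph{Step 1. A dominating measure.} Let $\Lambda$ be the best constant in this inequality for the given $f$ and $K$. It is finite, because the analytic capacity of a segment is a quarter of its length. Assume $\Lambda>0$ and choose $U$ with $\|T\|_U\geq\frac\Lambda2\gamma(K\cap\overline U)>0$. Rescale so that $\diam U=1$; then $\|T\|_U\leq C$. Apply (I) to $K_0=K\cap\overline U$. It suffices to prove that
\begin{equation}\label{goal}
\gamma\Big(\bigcup Q_i\Big)\geq c\,\|T\|_U,
\end{equation}
since this gives $\Lambda\leq C$. We may assume that all side lengths $l(Q_i)$ are below a small constant $\eps_0$, fixed in Step 2, for otherwise (\ref{goal}) is clear.

Let $\rho=\dist(\cdot,O^c)$. On $2Q_i$ we have $3\diam(2Q_i)\leq\rho\leq Cl(Q_i)$. We use a partition of unity of Harvey--Polking type \cite{HP}. Order the squares by decreasing size, take cutoffs $\chi_i$ between $Q_i$ and $2Q_i$, and put $\psi_i=\max_{n\leq i}\chi_n-\max_{n<i}\chi_n$. Then $|\nabla\psi_i|\leq C/l(Q_i)$, and $\sum\psi_i=1$ on $K_0$. Let $m_i=\Lambda\gamma(K_0\cap2Q_i)$. The definition of $\Lambda$, applied to the interior of $U\cap2Q_i$, gives
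\begin{equation}\label{induction}
|\langle T,\psi_i\varphi\rangle|\leq Cm_i\Big(\sup_{2Q_i}|\varphi|+l(Q_i)^\tau\|\nabla\varphi\|_{L^p(2Q_i)}\Big),\qquad\varphi\in W_0^{1,p}(U).
\end{equation}
By this and (I), $m:=\sum m_i\simeq\|T\|_U$. Let $\sigma$ be the measure that spreads the mass $m_i$ uniformly over each $Q_i$. Put $b=\langle T,\psi_i\rangle/m_i$ on $Q_i$ if $2Q_i\subset U$ and $m_i>0$, and $b=0$ elsewhere. Then $|b|\leq C$. If $B=D(z,r)$, $r\geq\rho(z)$ and $2B\subset U$, then every $2Q_i$ meeting $B$ lies in $2B$. Subtracting from a test function its mean on $Q_i$, we get from (\ref{induction})
\begin{equation}\label{fuzz}
\|T-b\sigma\|_B\leq C\int_{2B}\Big(\frac\rho r\Big)^\tau d\sigma,\qquad\|T\|_B\leq C\sigma(2B).
\end{equation}

\emph{Step 2. A good set.} Call $z\in\bigcup Q_i$ \emph{bad} if $\|T\|_{20D\cap U}\leq\eps_0\sigma(D)$ for some $D=D(z,r)$ with $\rho(z)\leq r\leq1$. Choose finitely many disjoint such discs $D_n$ so that the $5D_n$ cover the bad points. Let $\chi$ be the maximum of cutoffs between $10D_n$ and $20D_n$. Then $|\nabla\chi|\leq C/\rho$, and $\chi=1$ on $2Q_i$ whenever $Q_i$ contains a bad point. Let $G$ be the union of those $Q_i$ that contain no bad point and are at distance at least $\eps_0$ from $U^c$.

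Let $\varphi$ be normalized in $U$. Decomposing $\chi$ as in Step 1 gives $|\langle T,\chi\varphi\rangle|\leq C\eps_0m$. Also $|\varphi|\leq C\dist(\cdot,U^c)^\tau$, so (\ref{induction}) gives $|\langle T,(1-\chi)\varphi\rangle|\leq C\sigma(G)+C\eps_0^\tau m$. We fix $\eps_0$ so small that
$$\sigma(G)\geq c\,m.$$
For $z\in G$ and $\rho(z)\leq r\leq1$ we have $\eps_0\sigma(D(z,r))\leq\|T\|_{D(z,20r)\cap U}$. Consequently, for a fixed $M\geq1$,
\begin{equation}\label{good}
\sigma(D(z,r))\leq Mr,\qquad\sigma(D(z,r))\leq Mr\inf_c\|f-c\|_{q,D(z,20r)},
\end{equation}
the second inequality holding when $D(z,20r)\subset U$. The first one extends to $r\geq1$, since $m\leq C$. By the Whitney property it also implies
\begin{equation}\label{small}
\sigma(D(z,r))\leq C\,r^2/\rho(z)\qquad\text{for }z\in G,\ r\leq\rho(z).
\end{equation}
It remains to check the integral condition in (II) for $\sigma|_G$.

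\emph{Step 3. A tree of squares.} Fix $\lambda$, the reciprocal of an integer, such that $\lambda^\delta\leq\frac1{100}$ and $C_0\lambda^{\delta_0-\delta}\leq\frac1{100}$, where $C_0$ serves for Lemmas \ref{weyl} and \ref{excess}. We shall then choose $A$, $A'$, $\eps$, $R$ as in Lemma \ref{blowup}, and put $l_0=\eps_0/(100R)$. Constants denoted by $C$ do not depend on $\eps$, $R$ or $l_0$, while those denoted by $C_\eps$ may.

Take any translate of the grid of half-open squares of sides $l_0\lambda^n$, $n\geq0$. For a square $Q$ with center $z_Q$, let $r_Q=10\,l(Q)$, $B_Q=D(z_Q,r_Q)$ and $\theta_Q=\theta(B_Q)$. We keep only the squares that meet $G$ and satisfy $l(Q)\geq\rho(z_Q)$. They form a finite family, closed under taking parents, and $2RB_Q\subset U$ for all of them. All sums below run over this family.

Put $P_Q=3M$ if $l(Q)=l_0$, and $P_{Q'}=\max(\theta_{Q'},\lambda^\delta P_Q)$ if $Q'$ is a child of $Q$. Call $Q$ \emph{regular} if $P_Q=\theta_Q$. As $\theta_Q\leq2M$, the top squares are not regular. Lemma \ref{weyl}(b) and (\ref{fuzz}) give
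$$\osc(f,\tfrac12B_{Q'})\leq\tfrac12\lambda^\delta\osc(f,\tfrac12B_Q)+C\theta_Q,$$
so $\osc(f,\frac12B_Q)\leq CP_Q$ by induction. Comparing $tB_Q$ with the disc of a suitable ancestor, or using trivial bounds above the top scale, we get for regular $Q$
\begin{equation}\label{tails}
\theta(tB_Q)\leq Ct^\delta\theta_Q\quad(t\geq1),\qquad\osc(f,tB_Q)\leq Ct^\delta\theta_Q\quad(1\leq t\leq R).
\end{equation}
For regular $Q$, take a cutoff $\chi_Q$ between $B_Q$ and $2B_Q$, and set
$$\ell_Q=\frac{\int b\,\chi_Q\,d\sigma}{\int\chi_Q\,d\sigma},\qquad D_Q=\frac{\|T-\ell_Q\sigma\|_{RB_Q}}{\sigma(B_Q)}.$$
By (\ref{good}) and (\ref{tails}), conditions (\ref{regular}) hold with a constant $A$ independent of $\eps$. Call $Q$ \emph{flat} if it is regular and $D_Q\leq\theta_Q/R$. By Lemma \ref{blowup}, $B_Q$ is then $\eps$-flat with respect to $\ell_Q$.

\emph{Step 4. Orthogonality.} This step follows the Riesz system argument of \cite{JN,JNRT}. For each regular $Q$, let $\varphi_Q$ be $\P_d$-valued and normalized in $tB_Q$, where $t$ is $20$ or $R$. The function
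$$h_Q=\varphi_Q-\chi_Q\frac{\int\varphi_Q\,d\sigma}{\int\chi_Q\,d\sigma}$$
has $\sigma$-mean zero. By (\ref{tails}) it is bounded and $\tau$-H\"older at scale $r_Q$. Therefore, for $a_Q\geq0$,
\begin{equation}\label{gram}
\Big\|\sum a_Qh_Q\Big\|_{L^2(\sigma)}^2\leq C_\eps\sum_{Q'}a_{Q'}\|\varphi_{Q'}\|_{L^1(\sigma)}\sum_{Q}a_Q\Big(\frac{r_{Q'}}{r_Q}\Big)^\tau,
\end{equation}
where the inner sum runs over the $Q$ with $r_Q\geq r_{Q'}$ and $tB_Q\cap tB_{Q'}\neq\emptyset$. Moreover, by (\ref{fuzz}),
\begin{equation}\label{error}
\langle T-\ell_Q\sigma,\varphi_Q\rangle=\int b\,h_Q\,d\sigma+\xi_Q,\qquad|\xi_Q|\leq C_\eps\sigma(B_Q),\qquad\sum|\xi_Q|\leq C_\eps m.
\end{equation}
Using $2a_Qa_{Q'}\leq a_Q^2+a_{Q'}^2$ and (\ref{tails}), we bound (\ref{gram}) by $C_\eps\sum a_Q^2\sigma(B_Q)$. Since $\int|b|^2d\sigma\leq Cm$, duality with $t=R$ yields
\begin{equation}\label{bessel}
\sum_{Q\text{ regular}}D_Q^2\,\sigma(B_Q)\leq C_\eps m.
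\end{equation}

\emph{Step 5. Packing.} Consider the three finite sums
$$X=\sum_{Q\text{ flat}}\theta_Q^2\,N(B_Q),\qquad Y=\sum_{Q\text{ not flat}}P_Q^2\,\sigma(3Q),\qquad Z=\sum_{Q\text{ flat}}s(B_Q)^2\,\sigma(B_Q).$$
We claim that
\begin{equation}\label{XYZ}
X\leq CZ+C_\eps m,\qquad Y\leq CX+C_\eps m,\qquad Z\leq C\eps^2Y+C_\eps m.
\end{equation}

For the first inequality, take $\varphi_Q$ from Lemma \ref{stray} and $a_Q=\theta_Q$ for flat $Q$. By (\ref{tails}) and $\delta<\tau$, the inner sum in (\ref{gram}) is at most $C\theta_{Q'}$. Since $\|\varphi_Q\|_{L^1(\sigma)}\leq CN(B_Q)$, we get $\|\sum\theta_Qh_Q\|_{L^2(\sigma)}^2\leq C_\eps X$. Multiply the inequality of Lemma \ref{stray} by $\theta_Q$, sum, and use (\ref{error}). This gives $X\leq CZ+C_\eps\sqrt{mX}+C_\eps m$, as required.

For the second, note that a regular square which is not flat has $P_Q\leq RD_Q$. By (\ref{bessel}), these squares contribute at most $C_\eps m$. Along a chain of nonregular squares $P_Q$ decays geometrically. So it is enough to sum over the top squares and over the nonregular children $Q'$ of regular squares $Q$. The top squares contribute at most $Cm$. The children of squares that are not flat contribute at most $C_\eps m$, as above. Suppose that $Q$ is flat, with line $L$. If $\dist(z_{Q'},L)\leq r_{Q'}/2$, then $\theta_{Q'}\geq\theta_Q/2$ and $Q'$ would be regular. Hence $\dist(3Q',L)\geq\lambda r_Q/4$, and the sum of $\sigma(3Q')$ over these children is at most $CN(B_Q)$.

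For the third, put $e_Q=\E(B_Q)/\theta_Q$ and note that $\Delta(B_Q)\leq C_\eps\theta_QD_Q$. If $Q'$ is a flat child of a flat square $Q$, then $\theta_{Q'}\geq\lambda^\delta\theta_Q$, and Lemma \ref{excess} gives
$$e_{Q'}\leq\tfrac1{100}\,e_Q+C_\eps D_Q.$$
Also $\sum_{Q'}\sigma(B_{Q'})\leq1000\,\sigma(B_Q)$, where $Q'$ runs over the children of $Q$. If $Q'$ is flat and its parent $Q$ is not, then $e_{Q'}\leq C\eps\theta_{Q'}\leq C\eps P_Q$ and $B_{Q'}\subset3Q$. Summing and using (\ref{bessel}),
$$\sum_{Q\text{ flat}}e_Q^2\,\sigma(B_Q)\leq\frac12\sum_{Q\text{ flat}}e_Q^2\,\sigma(B_Q)+C\eps^2Y+C_\eps m.$$
This completes the proof of (\ref{XYZ}). We now fix $\eps$ small enough, and obtain
$$X+Y+Z\leq Cm.$$

\emph{Step 6. Conclusion.} Let $I_Q=\int_{Q\cap G}(y_{B_Q}/r_Q)^2d\sigma$ if $Q$ is flat, and $I_Q=\sigma(Q)$ otherwise. For flat $Q$, split the integral among the subsquares of the next generation. On a flat child $Q'$, Lemma \ref{lines} gives
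$$\theta_Q^2\int_{Q'\cap G}\Big(\frac{y_{B_Q}}{r_Q}\Big)^2d\sigma\leq2\lambda^{2-2\delta}\,\theta_{Q'}^2I_{Q'}+C\theta_Q^2\big(\omega(B_Q)^2+\omega(B_{Q'})^2\big)\sigma(Q').$$
The last terms add up to at most $C(X+Z)$. The children that are not flat contribute at most $CY$ in total. The subsquares that are not in our family are pairwise disjoint, so they contribute at most $Cm$. Since $2\lambda^{2-2\delta}\leq\frac12$, we conclude that
\begin{equation}\label{jones}
\sum_Q\theta_Q^2\,I_Q\leq Cm.
\end{equation}

Consider the integral in (II) for $\sigma|_G$. The scales $t\geq l_0/10$ contribute at most $Cm$, because $m\leq C$. The scales $t\leq\rho(z)$ contribute at most $Cm$, by (\ref{small}). For the remaining $t$, take the generation whose side $l$ satisfies $\lambda l<10t\leq l$. For at least half of the translates of the grid, $D(z,t)$ lies in a square $Q$ of that generation. This square belongs to our family, and the integrand is at most $C\theta_QI_Q/r_Q$. Integrating and averaging (\ref{jones}) over the translates, we bound the whole integral by $Cm\leq C\sigma(G)$. By (II), $\gamma(G)\geq cm$, which proves (\ref{goal}).
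\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{minimal}]
Let $\gamma(E)=0$. Then $E$ has zero area and is totally disconnected. Let $f$ solve (\ref{QB}) in $\Omega\setminus E$, with $|f|\leq1$. Take compact neighbourhoods $E_n$ of $E$ that are finite unions of squares and decrease to $E$. By outer regularity, $\gamma(E_n)\to0$. The function $f_n=f\,1_{\Omega\setminus E_n}$ satisfies the hypothesis of Theorem \ref{flux} with $K=\partial E_n$. Hence $\|T(f_n)\|_B\leq C\gamma(E_n)\to0$ for every disc $B\subset\Omega$. Since $f_n\to f$ almost everywhere, $T(f)=0$ in $\Omega$. By Lemma \ref{weyl}(a), $f\in W^{1,2}_{loc}(\Omega)$, and so $f$ is a solution in $\Omega$.

If $f=\partial u$ off $E$ with $u$ real, then $\db f$ is real in $\Omega$. So in each disc $B\subset\Omega$ we have $f=\partial\tilde u$ with $\tilde u$ real. As $B\setminus E$ is connected, $u-\tilde u$ is constant there. This proves the corollary.
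\end{proof}

\section{Nonremovable subsets of curves}

The proof of Theorem \ref{denjoy} uses a source term that switches off when the solution reaches the unit circle. The change of variables that flattens the curve is the one used in \cite{KP}.

\begin{proof}[Proof of Theorem \ref{denjoy}]
Let $0<\eps\ll\kappa\ll1$. The set $E$ meets a $C^1$ curve in positive length. Replacing $f$ by $e^{it}f(e^{it}z)$, we may assume that the curve is horizontal at a density point of the intersection. This preserves the form of (\ref{QB}) and the condition $\nu=\overline\mu$. Write the equation as $f_y=M(f)f_x$. We shall add to it a source with values in $i\R$. When $\nu=\overline\mu$, the real part of the equation says that $\Im\db f=0$, and such a source does not affect it.

Choose a real linear map $l$ with $l(i)=1$ and $lM(0)=\lambda l$, where $\Im\lambda>0$. Replace $z$ by $x+\lambda y$, and $f$ by a large multiple $g$ of $lf$. For $|g|\leq1$ the equation becomes
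\begin{equation}\label{source}
g_y=\big(i+\mathcal M(g)\big)g_x+h,
\end{equation}
where the source $h$ is real, and the real matrix $\mathcal M$ has norm and Lipschitz constant at most $\eps$. Extend $\mathcal M$ to $\C$ with the same bounds. After a translation and a dilation, $E$ contains $\Gamma=\{x+ia(x):x\in J\}$. Here $J\subset[0,1]$ is compact, $|J|\geq\frac12$, $a(0)=0$, and $a$ is Lipschitz with $|a'|\leq\eps1_{[0,1]}$.

Let $\tilde a(x,y)$ be the mollification of $a$ at scale $|y|$, and $\Phi(x,y)=(x,y+\tilde a(x,y))$. Write $\|v\|_*^2=\iint_{y\neq0}|y||v|^2$. Then $|\nabla\tilde a|\leq C\eps$, and $\|\nabla^2\tilde a\|_*\leq C\eps$ by Plancherel's theorem. For $0<t<1$ we take
$$h=(V\circ\Phi^{-1})\,(1-|g|^2)_+,\qquad V=\frac\kappa{2t}\,1_{J\times(-t,t)}.$$
If $g$ is frozen in $\mathcal M(g)$ and in $h$, then (\ref{source}) has a unique solution $\mathcal C\omega$ with $\omega\in L^{3/2}\cap L^3$. It is bounded and H\"older continuous, uniformly in the frozen function, and it depends continuously on that function for locally uniform convergence. The Schauder--Tychonoff theorem gives a solution $g$ of (\ref{source}) that vanishes at infinity. It is quasiregular where $|g|>1$, so $|g|\leq1$ by the maximum principle. It is also $\frac43$-quasiregular near infinity. Hence $g=O(|z|^{-3/4})$, with the corresponding Caccioppoli bound on $\nabla g$. This justifies the integrations by parts below.

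The function $v=g\circ\Phi$ solves $v_y=iv_x+\mathcal Nv_x+\tilde h$, where
$$|\mathcal N|\leq C\eps,\qquad|\nabla\mathcal N|\leq C\eps|\nabla v|+C|\nabla^2\tilde a|,\qquad|\tilde h-h\circ\Phi|\leq C\eps\,h\circ\Phi.$$
Let $S=\|\nabla v\|_*<\infty$ and $I=\int|v(x,0)|^2dx$, and denote the real inner product by a dot. On each of the half-planes $\pm y>0$,
\begin{equation}\label{jacobian}
\iint\Theta\cdot v_x=\iint y\,(\Theta_x\cdot v_y-\Theta_y\cdot v_x).
\end{equation}
Let $w$ be either $v$ or $v^*(x,y)=v(x,-y)$. Taking $\Theta=\mathcal N^Tw$, we get on each half-plane
$$\Big|\iint w\cdot(\mathcal Nv_x+\tilde h)\Big|\leq C\eps S(S+1)+C\kappa=:\mathcal R.$$
Up to terms of this form, $\partial_y(v\cdot v^*)$ equals $\partial_x(iv\cdot v^*)$. Integrating over $y>0$ gives $I\leq2\mathcal R$. Next integrate $v\cdot v_y$ over each half-plane, and use (\ref{jacobian}) with $\Theta=-iv$. This gives $\iint|y|\det Dv\leq C\mathcal R$. Since $|\nabla v|^2=2\det Dv+|v_y-iv_x|^2$, we arrive at
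$$S^2+I\leq C\kappa.$$
Also $\|\nabla v\|_2^2\leq C\|V\|_2^2\leq C\kappa^2/t$. Therefore
$$\frac1{2t}\iint_{|y|<t}|v|^2\leq2I+2t\|v_y\|_2^2\leq C\kappa.$$
For small $\kappa$ it follows that $\Re\iint\tilde h\geq\kappa/4$. Let $\chi$ be a fixed cutoff equal to $1$ on $[-2,2]^2$. By (\ref{jacobian}), $|\iint\chi\,\mathcal Nv_x|\leq C\eps$. So, for $\eps\ll\kappa$, the equation gives
\begin{equation}\label{nontrivial}
\Big|\iint v\,(\chi_y-i\chi_x)\Big|\geq\kappa/8.
\end{equation}

Now let $t\to0$. The functions $g$ are bounded by $1$ and uniformly quasiregular outside a shrinking neighbourhood of $\Gamma$. A subsequence converges locally uniformly in $\C\setminus\Gamma$ to a bounded solution of (\ref{source}) with $h=0$. By (\ref{nontrivial}), the limit is not constant. If $\nu=\overline\mu$, the identity $\Im\db f=0$ passes to the limit on all of $\C$ in the original variables. Hence $f=\partial u$ with $u$ real and Lipschitz.
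\end{proof}

\begin{thebibliography}{CFMOZ}

\bibitem[A]{A} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994).

\bibitem[ACMOU]{ACMOU} K. Astala, A. Clop, J. Mateu, J. Orobitg, I. Uriarte-Tuero, \emph{Distortion of Hausdorff measures and improved Painlev\'e removability for quasiregular mappings}, Duke Math. J. 141 (2008).

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[AT]{AT} J. Azzam, X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. 25 (2015).

\bibitem[B]{B} L. Bers, \emph{Theory of pseudo-analytic functions}, New York University, 1953.

\bibitem[Ca]{Ca} A. P. Calder\'on, \emph{Cauchy integrals on Lipschitz curves and related operators}, Proc. Nat. Acad. Sci. USA 74 (1977).

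\bibitem[CFMOZ]{CFMOZ} A. Clop, D. Faraco, J. Mateu, J. Orobitg, X. Zhong, \emph{Beltrami equations with coefficient in the Sobolev space $W^{1,p}$}, Publ. Mat. 53 (2009); arXiv:math/0703680.

\bibitem[CT]{CT} A. Clop, X. Tolsa, \emph{Analytic capacity and quasiconformal mappings with $W^{1,2}$ Beltrami coefficient}, Math. Res. Lett. 15 (2008).

\bibitem[CM]{CM} T. Colding, W. Minicozzi, \emph{Harmonic functions on manifolds}, Ann. of Math. 146 (1997).

\bibitem[D]{D} G. David, \emph{Unrectifiable $1$-sets have vanishing analytic capacity}, Rev. Mat. Iberoamericana 14 (1998).

\bibitem[DO]{DO} C. De Lellis, F. Otto, \emph{Structure of entropy solutions to the eikonal equation}, J. Eur. Math. Soc. 5 (2003).

\bibitem[HP]{HP} R. Harvey, J. Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. 125 (1970).

\bibitem[JN]{JN} B. Jaye, F. Nazarov, \emph{Reflectionless measures and the Mattila--Melnikov--Verdera uniform rectifiability theorem}, Lecture Notes in Math. 2116, Springer, 2014.

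\bibitem[JNRT]{JNRT} B. Jaye, F. Nazarov, M. C. Reguera, X. Tolsa, \emph{The Riesz transform of codimension smaller than one and the Wolff energy}, Mem. Amer. Math. Soc. 266 (2020).

\bibitem[KP]{KP} C. Kenig, J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. 45 (2001).

\bibitem[KZ]{KZ} T. Kilpel\"ainen, X. Zhong, \emph{Removable sets for continuous solutions of quasilinear elliptic equations}, Proc. Amer. Math. Soc. 130 (2002).

\bibitem[M]{M} M. Melnikov, \emph{Analytic capacity: discrete approach and curvature of measure}, Sb. Math. 186 (1995).

\bibitem[MPV]{MPV} M. Melnikov, A. Poltoratski, A. Volberg, \emph{Uniqueness theorems for Cauchy integrals}, Publ. Mat. 52 (2008).

\bibitem[N]{N} J. C. C. Nitsche, \emph{On new results in the theory of minimal surfaces}, Bull. Amer. Math. Soc. 71 (1965).

\bibitem[T1]{T1} X. Tolsa, \emph{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. 190 (2003).

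\bibitem[T2]{T2} X. Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
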